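\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Omin}{\calO_{\mathrm{min}}}
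\newcommand{\ntm}{\mathrm{ntm}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}

\begin{document}

\title[Next-to-minimal representations of Hermitian Lie groups]{Next-to-minimal representations of Hermitian Lie groups: A uniform proof from two orthogonal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frahm, Weiske and Zhang proved that the Heisenberg complementary series of a Hermitian Lie group ends in a next-to-minimal representation. We give a short proof which treats all groups at once. The associated variety is read off from the grading defined by the highest weights of $\fp^+$ and $\fp^-$, without Gelfand--Kirillov dimensions or the classification of nilpotent orbits. The existence, irreducibility and unitarity of the representation follow from one commutator formula.
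\end{abstract}

\maketitle

\section*{Introduction}

The size of an irreducible unitary representation of a simple Lie group is measured by its associated variety, the closure of a nilpotent coadjoint orbit. One step above the minimal representations lie the \emph{next-to-minimal representations}, which play a role in the theory of automorphic forms (see e.g. \cite{GMV15}). For Hermitian groups, Frahm, Weiske and Zhang \cite{FWZ2} found such representations at the end of a complementary series.

Their proof rests on three papers. The Lie algebra action on the $K$-types of the relevant principal series is computed in \cite{Zha22} by means of spherical polynomials and $c$-functions. The intertwining operators are analyzed in \cite{FWZ1} with the Heisenberg group Fourier transform. Finally, in \cite{FWZ2} the Gelfand--Kirillov dimension is obtained from Weyl's dimension formula and compared, in five separate cases, with the dimensions in the classification of nilpotent orbits. In this note we replace these steps by short computations with root vectors.

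\subsection*{Next-to-minimal representations}

Let $G$ be a connected simple Lie group with finite center and Lie algebra $\fg$, and let $\Omin\subseteq(\fg^\CC)^*$ be the minimal nilpotent orbit. The \emph{associated variety} $\calV(\pi)\subseteq(\fg^\CC)^*$ of an irreducible representation $\pi$ is the zero set of $\gr\Ann(\pi)\subseteq S(\fg^\CC)$.

\begin{definition*}
A nilpotent orbit $\calO$ is \emph{next-to-minimal} if $\overline{\calO}\setminus\calO=\Omin\cup\{0\}$. An irreducible unitary representation $\pi$ is \emph{next-to-minimal} if $\calV(\pi)$ is the closure of such an orbit.
\end{definition*}

Throughout, $G$ is Hermitian of real rank at least two, and $\fg$ is isomorphic neither to $\fsp(n,\RR)$ nor to $\su(p,q)$ with $p-q$ odd. Let $P=MAN$ be a Heisenberg parabolic subgroup and $\pi_\nu=\Ind_P^G(1\otimes e^\nu\otimes1)$ the normalized induced representation. Write $(-\nu_0,\nu_0)$ for the complementary series and $A_\nu:\pi_\nu\to\pi_{-\nu}$ for the Knapp--Stein operators. These are meromorphic in $\nu$, and $A_{\pm\nu_0}$ stands for the first non-zero Laurent coefficient at $\pm\nu_0$.

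\begin{thmalph}[see Sections~\ref{sec:AV} and \ref{sec:endpoint}]\label{thm:A}
The kernel of $A_{-\nu_0}$ equals the image of $A_{\nu_0}$. This subrepresentation $\pi_\ntm$ of $\pi_{-\nu_0}$ is proper, irreducible, unitarizable and next-to-minimal, and its $K$-types are those listed in Theorem~\ref{thm:endpoint}. It is spherical, except when $\fg\simeq\su(p,q)$ with $p\neq q$.
\end{thmalph}

This is \cite[Theorem~A]{FWZ2}, with two necessary qualifications made explicit. First, sphericity is asserted there without exception, but for $\su(p,q)$ with $p\neq q$ the trivial $K$-type does not occur, as the list in \cite[Theorem~1.1]{FWZ2} also shows. Second, the rank assumption is implicit there; for $\su(p,1)$ the complementary series ends in the trivial representation \cite{JW77}. The branching laws in \cite{FWZ2} are separate results and are not considered here.

\subsection*{The method}

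The highest weights $\beta_\pm$ of $\fp^\pm$ are orthogonal long roots. Let $e_\pm$ be root vectors and $h$ the sum of the two coroots. The highest weights of the $K$-types of $\pi_\ntm$ form a translate of $\NN\beta_++\NN\beta_-$, so the largest eigenvalue of $h$ on a $K$-type records its degree in a good filtration. This identifies $\calV(\pi_\ntm)$ with the closure of the orbit of $e_++e_-$. By completing a square, every element of this closure is conjugate to $e_++e_-$, to $e_+$ or to $0$, so the orbit is next-to-minimal.

This argument replaces \cite[Section~2]{FWZ2}. Like that section, it starts from the description of $\pi_\ntm$ given in \cite{FWZ1}, and we reprove this description as well. Beyond standard structure theory and the existence of the Knapp--Stein operators, we quote two results: the Cartan--Helgason theorem for line bundles on a compact symmetric space (Theorem~\ref{thm:Ktypes}), and Vogan's general comparison of the two kinds of associated varieties (Theorem~\ref{thm:Vogan}).

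\subsection*{Relation to other work}

Formula \eqref{eq:commutator} is an instance of the spectrum generating operator of Branson, \'Olafsson and {\O}rsted \cite{BOO96}, and the way we extract intertwining eigenvalues from it is theirs. We derive the formula directly from an identity for extremal elements due to Premet (see \cite{CSUW01}). The action on $K$-types was first determined by Zhang \cite{Zha22}, and for $\su(p,q)$ by Howe and Tan \cite{HT93}, who also work with homogeneous functions on a cone. The proof of Proposition~\ref{prop:AV} is modeled on the description by Vinberg and Popov \cite{VP72} of the functions on the orbit closure of a sum of highest weight vectors. For nilpotent $K^\CC$-orbits such rings are computed in \cite{Bin06,BG16}. Proposition~\ref{prop:orbit} is a special case of the known theory of orbits of height two (see e.g. \cite{GMP19}), and we give a direct proof.

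\subsection*{Structure of this article}

Section~\ref{sec:prelim} fixes a model of $\pi_\nu$ with explicit highest weight vectors and states the description of $\pi_\ntm$. In Section~\ref{sec:AV} we deduce that $\pi_\ntm$ is next-to-minimal. Section~\ref{sec:endpoint}, which is independent of Section~\ref{sec:AV}, proves the description.

\subsection*{Notation}

We put $\NN=\{0,1,2,\ldots\}$ and $(x)_n=x(x+1)\cdots(x+n-1)$. Representations are identified with their Harish-Chandra modules. The center of $G$ acts trivially in $\pi_\nu$, so we take $G$ to be the adjoint group and write $gX$ for $\Ad(g)X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition, $\ft\subseteq\fk$ a Cartan subalgebra, and $Z$ the central element of $\fk^\CC$ which acts by $\pm1$ on the summands of $\fp^\CC=\fp^+\oplus\fp^-$. We identify $\fg^\CC$ with its dual by the invariant form $(\cdot,\cdot)$ for which long roots have squared length $2$. Recall that if $\beta$ is a long root, then
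\begin{equation}\label{eq:long}
(\alpha,\beta)\in\{-1,0,1\}\qquad\text{for all roots }\alpha\neq\pm\beta.
\end{equation}

Fix positive roots for $\fk^\CC$, with half sum $\rho_\fk$, and let $\beta_\pm$ be the highest weight of $\fp^\pm$. These are long roots, and they are orthogonal. Indeed, the inner products of $\beta_+$ with the roots in $\fp^+$ are non-negative, one of them vanishes because the real rank is at least two, and the smallest is attained at the lowest weight $-\beta_-$. Let $\{e_\pm,h_\pm,f_\pm\}$ be the two commuting $\fsl(2)$-triples attached to $\beta_\pm$.

Let $\delta_1$ be the highest root of a simple ideal of $\fk^\CC$. It is long since $\fg\not\simeq\fsp(n,\RR)$, and $(\delta_1,\beta_\pm)=1$. Hence
$$ \delta_2=-s_{\beta_+}s_{\beta_-}\delta_1=\beta_++\beta_--\delta_1 $$
is a long compact root orthogonal to $\delta_1$. For $\fg=\su(p,q)$ we let $\delta_1$ be the highest root of $\fsl(p,\CC)$, and then $\delta_2$ is that of $\fsl(q,\CC)$. In all other cases $[\fk,\fk]$ is simple. The positive integers $\rho_i=(\delta_i,\rho_\fk)$ are shown in Table~\ref{tab}.

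\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
$\fg$ & $(\rho_1,\rho_2)$ & $\nu_0$ & orbit of $e_++e_-$\\
\hline
$\su(p,q)$, $p,q\geq2$, $p-q$ even & $(p-1,q-1)$ & $1$ & $(2^2,1^{p+q-4})$\\
$\so(2,n)$, $n\geq5$ & $(n-3,1)$ & $n-3$ & $(3,1^{n-1})$\\
$\so^*(2n)$, $n\geq5$ & $(n-1,n-3)$ & $3$ & $(2^4,1^{2n-8})$\\
$\fe_{6(-14)}$ & $(7,3)$ & $5$ & $2A_1$\\
$\fe_{7(-25)}$ & $(11,5)$ & $7$ & $2A_1$\\
\hline
\end{tabular}
\medskip
\caption{The Lie algebras under consideration. The last column is only for comparison with \cite{FWZ2}.}\label{tab}
\end{table}

\subsection{Heisenberg parabolically induced representations}

Choose an $\fsl(2)$-triple $\{E,H,F\}$ in $\fg\cap\operatorname{span}\{e_+,h_+,f_+\}$ with $H\in\fp$ and $E-F\in\ft$. The non-negative eigenspaces of $\ad H$ define $P=MAN$. Here $\fn=\fn_1\oplus\RR E$, and $P$ is the stabilizer of $\RR E$. We identify $\nu$ with $\nu(H)$, so that $\rho=1+\frac12\dim\fn_1$. The map $\alpha\mapsto\beta_+-\alpha$ exchanges the compact and the non-compact roots with $(\alpha,\beta_+)=1$, so $\rho-1=2(\beta_+,\rho_\fk)$. As $\fp^+$ and $\fp^-$ are dual,
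\begin{equation}\label{eq:rho}
2(\beta_+,\rho_\fk)=2(\beta_-,\rho_\fk)=\rho_1+\rho_2=\rho-1.
\end{equation}

On our triple, $Z$ acts like $\frac12h_+=\pm\frac{\sqrt{-1}}{2}(E-F)$. Therefore
\begin{equation}\label{eq:ZE}
(Z,E)\neq0\qquad\text{and}\qquad[Z,E]=-(Z,E)H.
\end{equation}
Put $\Omega=G\cdot E$, and for $x\in\fg^\CC$ let $\hat x$ be the function $X\mapsto(x,X)$ on $\Omega$. Since $G=KP$ is connected, the $K$-invariant function $\varphi=\hat Z/\hat Z(E)$ is positive on $\Omega$. In particular $-E\notin\Omega$, so $M$ fixes $E$ and $\Omega\simeq G/MN$. Thus $\pi_\nu$ is realized on the space $I(\nu)$ of $K$-finite functions on $\Omega$ which are positively homogeneous of degree
$$ s=-\tfrac12(\nu+\rho). $$
The Lie algebra acts by the derivations $(y\cdot f)(X)=df_X([X,y])$, and $y\cdot\hat x=\widehat{[y,x]}$. Restriction to $K\cdot E\simeq K/L$, where $L=M\cap K$, identifies all the $I(\nu)$ as $K$-modules, and the inner product of $L^2(K/L)$ pairs $I(\nu)$ invariantly with $I(-\bar\nu)$.

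For $x\in\fp^\CC$ let
$$ m(x)=\frac{x\cdot\varphi}{\varphi}=\frac{\widehat{[x,Z]}}{\hat Z},\qquad\text{so that}\qquad m(x)=\mp\frac{\hat x}{\hat Z}\quad(x\in\fp^\pm). $$
These functions have degree zero, so they act on $I(\nu)$ by multiplication.

\subsection{The $K$-types}

The space $K/L$ is a circle bundle over a compact Hermitian symmetric space of rank two with Harish-Chandra roots $\delta_1,\delta_2$ (called $2\alpha_1,2\alpha_2$ in \cite{FWZ2}). The Cartan--Helgason theorem for line bundles therefore gives:

\begin{theorem}[{\cite[Theorem~7.2]{Sch84}, \cite[Section~2]{Zha22}}]\label{thm:Ktypes}
$L^2(K/L)$ is the multiplicity-free sum of irreducible representations $W_{\mu_1,\mu_2,\ell}$, indexed by the integers with $\mu_1,\mu_2\geq|\ell|$ and $\mu_1\equiv\mu_2\equiv\ell\bmod2$, where in addition $\mu_1\geq\mu_2$ if $\fg\not\simeq\su(p,q)$. The highest weight $\lambda$ of $W_{\mu_1,\mu_2,\ell}$ satisfies $(\lambda,\delta_i)=\mu_i$ and $\lambda(Z)=\ell$.
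\end{theorem}

We pass to the coordinates $a,b\in\NN$ and $c$ defined by
$$ a+b=\min(\mu_1,\mu_2),\qquad a-b=\ell,\qquad 2c=\mu_1-\mu_2, $$
and write $W(a,b,c)=W_{\mu_1,\mu_2,\ell}$. Here $c\in\ZZ$ for $\su(p,q)$ and $c\in\NN$ otherwise. Put $j=\frac12(\mu_1+\mu_2)=a+b+|c|$, and let $e_\delta$ be a root vector for $\delta=\delta_1$ if $c\geq0$ and for $\delta=\delta_2$ if $c<0$. The function
$$ v_{a,b,c}=\hat e_+^{\,a}\,\hat e_-^{\,b}\,\hat e_\delta^{\,|c|}\,\varphi^{s-j}\in I(\nu) $$
is a product of $K$-highest weight vectors. It is non-zero, because its factors are non-zero analytic functions on the connected manifold $\Omega$. Its weight is
\begin{equation}\label{eq:weight}
\lambda=a\beta_++b\beta_-+|c|\delta=\tfrac12\big(\mu_1\delta_1+\mu_2\delta_2+\ell(\beta_+-\beta_-)\big),
\end{equation}
so it is the highest weight vector of $W(a,b,c)$. Since $e_\pm$ commutes with $e_+$, $e_-$ and $e_\delta$,
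\begin{equation}\label{eq:raise}
\pi_\nu(e_\pm)v_{a,b,c}=(s-j)\,m(e_\pm)v_{a,b,c},
\end{equation}
and $m(e_\pm)v_{a,b,c}$ is a non-zero multiple of $v_{a+1,b,c}$ or $v_{a,b+1,c}$, respectively.

\subsection{The representation $\pi_\ntm$}

Define
$$ (\nu_0,c_0)=\begin{cases}\big(1,\frac{q-p}{2}\big)&\text{if }\fg=\su(p,q),\\ (1+\rho_1-\rho_2,\,0)&\text{otherwise,}\end{cases} $$
and note that $1\leq\nu_0<\rho$. The following result is due to \cite{Zha22,FWZ1}. We prove it in Section~\ref{sec:endpoint}.

\begin{theorem}\label{thm:endpoint}
\begin{enumerate}
\item For real $\nu$, the representation $\pi_\nu$ is irreducible and unitarizable exactly when $|\nu|<\nu_0$.
\item The space
$$ V=\bigoplus_{a,b\in\NN}W(a,b,c_0)=\bigoplus_{\mu_1-\mu_2=2c_0}W_{\mu_1,\mu_2,\ell} $$
carries a proper, irreducible and unitarizable subrepresentation $\pi_\ntm$ of $\pi_{-\nu_0}$, and $V=\Ker A_{-\nu_0}=\im A_{\nu_0}$.
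\end{enumerate}
\end{theorem}

The trivial $K$-type $W(0,0,0)$ lies in $V$ if and only if $c_0=0$, which is the last assertion of Theorem~\ref{thm:A}. So only $\calV(\pi_\ntm)$ remains to be determined.

\section{Associated varieties}\label{sec:AV}

Let $V$ be an irreducible Harish-Chandra module. A filtration by finite-dimensional $K$-submodules $V_n$ is \emph{good} if it is exhaustive, $\fg^\CC V_n\subseteq V_{n+1}$, and $\gr V$ is finitely generated over $S(\fp^\CC)$. The zero set $\AV(V)\subseteq\fp^\CC$ of the annihilator of $\gr V$ does not depend on the good filtration.

\begin{theorem}[{\cite[Corollary~4.7 and Theorem~8.4]{Vog91}}]\label{thm:Vogan}
$\calV(V)$ is the closure of one nilpotent orbit $\calO$, and $\AV(V)$ is contained in $\overline\calO$ and meets $\calO$. Consequently, $\calV(V)=\overline{G^\CC\cdot\AV(V)}$.
\end{theorem}

\subsection{The grading}

Put $h=h_++h_-$. This element is dominant for $\fk^\CC$, so on an irreducible $K$-module its largest eigenvalue is the one on the highest weight vector. Let $\fg_n\subseteq\fg^\CC$ and $\fp_n\subseteq\fp^\CC$ be the eigenspaces of $\ad h$, and let $\fg_{r,t}$ be the joint eigenspaces of $(\ad h_+,\ad h_-)$. By \eqref{eq:long}, the eigenvalues of $\ad h$ lie between $-2$ and $2$, and
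$$ \fg_2=\CC e_+\oplus\fg_{1,1}\oplus\CC e_-. $$
By $\fsl(2)$-theory, $\ad f_+$ and $\ad f_-$ are injective on $\fg_{1,1}$. But $f_\mp$ lies in the abelian subalgebra $\fp^\pm$, so $\fg_{1,1}\cap\fp^\pm=0$. This gives
\begin{equation}\label{eq:p2}
\fp_2=\CC e_+\oplus\CC e_-,\qquad\fp_{-2}=\CC f_+\oplus\CC f_-.
\end{equation}

\subsection{The variety in $\fp^\CC$}

From now on $V$ is the module of Theorem~\ref{thm:endpoint}.

\begin{proposition}\label{prop:AV}
$\AV(V)=\overline{K^\CC\cdot\fp_{-2}}$.
\end{proposition}

\begin{proof}
Let $V_n=\bigoplus_{a+b\leq n}W(a,b,c_0)$ and $\kappa=2|c_0|$. By \eqref{eq:weight}, the largest eigenvalue of $h$ on $W(a,b,c_0)$ is $\kappa+2(a+b)$. Hence
\begin{equation}\label{eq:filtration}
\text{a $K$-submodule of $V$ lies in $V_n$ if and only if $h\leq\kappa+2n$ on it.}
\end{equation}
In particular $\fg^\CC V_n\subseteq V_{n+1}$. Since $s=\frac12(\nu_0-\rho)<0$, formula \eqref{eq:raise} shows that $e_+^ae_-^b\,v_{0,0,c_0}$ is a non-zero multiple of $v_{a,b,c_0}$. So $V_0$ generates $\gr V$, and the filtration is good.

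The annihilator of $\gr V$ and the ideal of $K^\CC\cdot\fp_{-2}$ are both graded $K$-submodules of $S(\fp^\CC)$. It suffices to show that they contain the same irreducible submodules $U\subseteq S^n(\fp^\CC)$. We have $h\leq2n$ on $U$.

Suppose that $h<2n$ on $U$. Then $UV_r\subseteq V_{r+n-1}$ for all $r$ by \eqref{eq:filtration}, where $U$ acts by symmetrization. So $U$ annihilates $\gr V$. Moreover, $U$ consists of combinations of monomials in root vectors, each of which has a factor in some $\fp_i$ with $i<2$. Such a factor is orthogonal to $\fp_{-2}$. So $U$ vanishes on $\fp_{-2}$, and hence on $K^\CC\cdot\fp_{-2}$.

Otherwise the highest weight vector of $U$ is a weight vector in $S^n(\fp_2)$. By \eqref{eq:p2} it is a multiple of a monomial $e_+^ae_-^b$. This monomial neither annihilates $\gr V$ nor vanishes at $f_++f_-$, so $U$ lies in neither ideal.
\end{proof}

\subsection{The orbit of $e_++e_-$}

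\begin{proposition}\label{prop:orbit}
The orbit $\calO=G^\CC\cdot(e_++e_-)$ is next-to-minimal, and $\overline\calO=G^\CC\cdot\fp_2$.
\end{proposition}

\begin{proof}
We claim that every $x=\xi e_++y+\eta e_-\in\fg_2$, with $y\in\fg_{1,1}$, is conjugate to an element of $\fp_2$. Assume $y\neq0$. Then $[y,f_+]\in\fg_{-1,1}$ is non-zero, so there is $u\in\fg_{1,-1}$ with $([u,y],f_+)=(u,[y,f_+])\neq0$. The $e_+$-coefficient of $\exp(\tau\ad u)x\in\fg_2$ is then a non-constant polynomial in $\tau$, so we may assume $\xi\neq0$. As $\ad e_+:\fg_{-1,1}\to\fg_{1,1}$ is bijective, we can choose $w\in\fg_{-1,1}$ with $[w,\xi e_+]=-y$. Then $\exp(\ad w)x\in\xi e_++\CC e_-$, and the claim follows.

The space $\fg_2$ is stable under the parabolic subgroup with Lie algebra $\fg_0\oplus\fg_1\oplus\fg_2$. Therefore $G^\CC\cdot\fp_2=G^\CC\cdot\fg_2$ is closed. The maximal torus has four orbits on $\fp_2$: the origin, the two punctured axes, which lie in $\Omin$ because $\beta_\pm$ are long, and the dense orbit of $e_++e_-$. Thus
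$$ \overline\calO=G^\CC\cdot\fp_2=\calO\cup\Omin\cup\{0\}. $$
Finally $\calO\neq\Omin$, since $(\ad e_+)^2$ has rank one, whereas $(\ad(e_++e_-))^2$ maps $f_\pm$ to $-2e_\pm$.
\end{proof}

The Weyl group element $s_{\beta_+}s_{\beta_-}$ carries $\fp_{-2}$ to $\fp_2$. So Theorem~\ref{thm:Vogan} and the two propositions give $\calV(\pi_\ntm)=\overline\calO$. Together with Theorem~\ref{thm:endpoint}, this proves Theorem~\ref{thm:A}.

\section{The endpoint of the complementary series}\label{sec:endpoint}

It remains to prove Theorem~\ref{thm:endpoint}. We compare the action of $x\in\fp^\CC$ with multiplication by $m(x)$.

\subsection{A commutator formula}

Let $C=\sum_iu_iu^i$ be the Casimir element of $\fk^\CC$, where $(u_i)$ and $(u^i)$ are dual bases for $(\cdot,\cdot)$, and put $D=C-Z^2$.

\begin{lemma}
For $x\in\fp^\CC$, the following identity holds on $I(\nu)$:
\begin{equation}\label{eq:commutator}
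-2\pi_\nu(x)=\nu\,m(x)+[D,m(x)].
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\Omega$ and $T=\ad X$. Then $T^2w=-2(X,w)X$ for all $w\in\fg^\CC$, as one sees for $X=E$ from the grading by $\ad H$. Inserting this into the identity $2T[y,Tw]=T^2[y,w]+[y,T^2w]-[T^2y,w]$ gives
\begin{equation}\label{eq:Premet}
[X,[y,[X,w]]]=-(X,[y,w])X+(X,y)[X,w]+(X,w)[X,y].
\end{equation}

Let $x\in\fp^\varepsilon$ with $\varepsilon=\pm1$, and let $f\in I(\nu)$. By \eqref{eq:rho}, $C$ acts on $\hat x$ by $(\beta_\varepsilon,\beta_\varepsilon+2\rho_\fk)=\rho+1$. The Leibniz rule gives
$$ C(\hat xf)-\hat x\,Cf=(\rho+1)\hat xf+2\sum_i\widehat{[u_i,x]}\,(u^i\cdot f). $$
Now $\sum_i([u_i,x],X)u^i$ is the $\fk^\CC$-component of $[x,X]$, which equals $\varepsilon[x,[X,Z]]$ because $\fp^\varepsilon$ is abelian. So the value of the last sum at $X$ is $\varepsilon\,df_X([X,[x,[X,Z]]])$. By \eqref{eq:Premet} and $df_X(X)=sf(X)$, the sum is therefore equal to
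$$ s\,\hat xf+\varepsilon\hat x\,(Z\cdot f)+\varepsilon\hat Z\,(x\cdot f). $$
We also have $Z^2(\hat xf)-\hat x\,Z^2f=\hat xf+2\varepsilon\hat x\,(Z\cdot f)$. Subtracting, and using $\rho+2s=-\nu$, we get
$$ D(\hat xf)-\hat x\,Df=-\nu\,\hat xf+2\varepsilon\hat Z\,(x\cdot f). $$
Multiplication by the $K$-invariant function $-\varepsilon/\hat Z$ yields \eqref{eq:commutator}.
\end{proof}

Put $k=|c-c_0|$, so that $V$ is the sum of the $K$-types with $k=0$. By \eqref{eq:weight} and \eqref{eq:rho}, and since $\mu_1=j+c$ and $\mu_2=j-c$, the eigenvalue of $D$ on $W(a,b,c)$ is
\begin{equation}\label{eq:d}
\begin{aligned}
d=(\lambda,\lambda+2\rho_\fk)-\ell^2&=j(j+\rho-1)+c(c+\rho_1-\rho_2)\\
&=j(j+\rho-1)+k(k+\nu_0-1)-c_0^2.
\end{aligned}
\end{equation}

\subsection{Adjacent $K$-types}

Call a $K$-type $W'$ \emph{adjacent} to $W$ if $m(\fp^\CC)W$ has a non-zero component in $W'$. We mark the parameters of $W'$ with a prime.

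\begin{lemma}\label{lem:graph}
Adjacency is symmetric and makes the set of $K$-types a connected graph. Along each edge one of $j,k$ changes by $\pm1$ and the other is constant. Moreover, $W(a,b,c)$ is adjacent to $W(a+1,b,c)$ and to $W(a,b+1,c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ZE} we have $m(x)(gE)=-(x,gH)$ for $g\in K$. For $x\in\fp$ these functions are real, which gives the symmetry. They also separate the points of $K/L$, since $L$ is the stabilizer of $H$ in $K$. By the Stone--Weierstrass theorem they generate a dense algebra, so every $K$-type is connected to the constants.

If $W'$ is adjacent to $W$, then it occurs in $\fp^\CC\otimes W$, so $\lambda'-\lambda$ is a non-compact root. Thus $\ell'-\ell=\pm1$. The numbers $\mu_i'-\mu_i=(\lambda'-\lambda,\delta_i)$ are then odd, and equal to $\pm1$ by \eqref{eq:long}. So exactly one of $j$ and $c$ changes, and it changes by $\pm1$. The last statement was noted after \eqref{eq:raise}.
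\end{proof}

By \eqref{eq:commutator}, the component of $\pi_\nu(x)$ from $W$ to $W'$ is that of $m(x)$ multiplied by $-\frac12(\nu+d'-d)$. By \eqref{eq:d},
\begin{equation}\label{eq:steps}
d'-d=\begin{cases}2j+\rho&\text{along an edge }j\to j+1,\\ 2k+\nu_0&\text{along an edge }k\to k+1,\end{cases}
\end{equation}
with the opposite signs in the opposite directions.

\subsection{Proof of Theorem~\ref{thm:endpoint}}

Let $\nu=-\nu_0$. The factor $\nu+d'-d$ vanishes on every edge from $k=0$ to $k=1$, so $V$ is a submodule, and it is clearly proper. On the edges inside $V$ the factor is $-\nu_0\pm(2j+\rho)\neq0$. These edges connect all $K$-types of $V$ by Lemma~\ref{lem:graph}, so $V$ is irreducible.

Next, a $K$-equivariant map $I(\nu)\to I(-\nu)$ acts on each $W$ by a scalar $\alpha_W$. It intertwines $\pi_\nu$ and $\pi_{-\nu}$ if and only if
\begin{equation}\label{eq:recursion}
(d'-d+\nu)\,\alpha_{W'}=(d'-d-\nu)\,\alpha_W
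\end{equation}
along every edge. By \eqref{eq:steps}, a solution is
$$ \alpha_{j,k}(\nu)=\frac{\left(\frac{\rho-\nu}{2}\right)_j\left(\frac{\nu_0-\nu}{2}\right)_k}{\left(\frac{\rho+\nu}{2}\right)_j\left(\frac{\nu_0+\nu}{2}\right)_k}. $$
Since the graph is connected, the eigenvalues of $A_\nu$ are $\gamma(\nu)\alpha_{j,k}(\nu)$ for a single meromorphic function $\gamma\not\equiv0$.

At $\nu=-\nu_0$, the function $\alpha_{j,k}$ is regular for $k=0$ and has a simple pole for $k>0$. Hence $\Ker A_{-\nu_0}=V$. At $\nu=\nu_0$, it is positive for $k=0$ and zero for $k>0$. Hence $\im A_{\nu_0}=V$, and a non-zero multiple of $\langle A_{\nu_0}f_1,f_2\rangle_{L^2(K/L)}$ is an invariant positive semidefinite form on $I(\nu_0)$ with radical $\Ker A_{\nu_0}$. So $V\simeq I(\nu_0)/\Ker A_{\nu_0}$ is unitarizable. This proves (2).

If $\nu$ is real and $|\nu|<\nu_0$, then no factor $\nu+d'-d$ vanishes and all $\alpha_{j,k}(\nu)$ are positive, so $\pi_\nu$ is irreducible and unitarizable. Conversely, for real $\nu$ an invariant inner product on $I(\nu)$ gives a positive solution of \eqref{eq:recursion}. By connectedness there is an edge from $k=0$ to $k=1$. There we have $(\nu_0+\nu)\alpha_{W'}=(\nu_0-\nu)\alpha_W$, which forces $|\nu|<\nu_0$. This proves (1).\qed

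\end{document}
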